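\documentclass[seceq]{ptptex}
\newcommand{\N}{\mathcal{N}}

\title{Interacting Non-Equilibrium States\\ Driven by Constant Electromagnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Existence, Error Bounds and Divergence of the Moyal Expansion}

\abst{%
We construct the stationary state of interacting lattice fermions in static uniform electric and magnetic fields of any strength, and determine in what sense it is described by the expansion of the Moyal-product Dyson equation in the field $F$. Each orbital is coupled to a wide-band reservoir with damping rate $\Gamma$. The only smallness condition is on the ratio of the interaction to $\Gamma$. For the Hubbard model it reads $|U|<2\Gamma/3$, whatever the bandwidth, dimension, impurity potential, temperature and fields. Under this condition the infinite system relaxes exponentially to a unique stationary state, whose Green's functions depend only on the kinetic energy-momentum. The $n$-th-order conductivities are bounded by $C^{n+1}n!$, uniformly down to zero temperature, and a suitably truncated series gives the exact current up to an error of order $e^{-c/|F|}$. The factorial cannot be removed: for the Hubbard chain the series diverges at this rate for almost every hopping and admissible $U$. The proofs rest on a time-uniform bound for nested commutators, which is obtained by shifting the field operators by auxiliary fermions.
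}

\begin{document}
\maketitle

\section{Introduction}

The current driven by a static field is usually calculated as a power series in the field. The first term is given by the Kubo formula~\cite{Kubo}. The higher terms, which describe rectification, non-linear Hall effects and magneto-transport, can be generated by the Keldysh technique~\cite{Keldysh}. Onoda, Sugimoto and Nagaosa~\cite{OSN} gave this procedure a systematic form. They wrote the Dyson equation in a constant field $F$ as a Moyal-product equation for functions of the kinetic energy-momentum $\pi$, and obtained each order in $F$ from the lower ones. Their construction is formal in two respects. The existence of the stationary state is assumed, and the error of a truncated series is not estimated.

Beyond linear order the Joule heat must be removed, which elastic scattering cannot do. A standard remedy is to attach a wide-band fermion reservoir to every site~\cite{Tsuji,Aron}. For non-interacting electrons, Han~\cite{Han} solved the resulting chain, and Nakazawa and Shibata~\cite{NS} recently showed that the dc limit of a multi-band model is regular at each order. Interacting systems have been treated by the dynamical mean-field approximation~\cite{Aron,Li}, most recently in combination with the Moyal product~\cite{Geng}.

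Rigorous results for interacting fermions concern other situations. Stationary states have been constructed when a weak interaction is confined to a finite region~\cite{JOP,MCP}, and all-order response theory is available for gapped systems~\cite{Teufel}. Bru and de Siqueira Pedra~\cite{BP} controlled non-linear responses of extended systems by tree-decay bounds on commutators, with constants that grow with time. Bertini {\it et al.}~\cite{Bertini} proved ergodicity for Markovian dissipation that dominates the intersite terms. Aretz and Salmhofer~\cite{AS} proved convergence of the Keldysh expansion, with damping modeled by a non-Hermitian term. Their criterion contains the space-time $L^1$ norm of the propagator, and a similar norm enters the real-time expansion of Ref.~\citen{Zhao}. For hopping $\lambda\gg\Gamma$ on the $d$-dimensional cubic lattice, this norm of the damped propagator is of order $\Gamma^{-1}(\lambda/\Gamma)^{d/2}$. Criteria of this type therefore deteriorate as the band becomes wide.

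In this paper we treat infinite multi-component lattice systems with impurities, short-range interactions and reservoirs at any temperature. The main results are the following.
\begin{enumerate}
\item Under condition (\ref{small}), which is $|U|<2\Gamma/3$ for the Hubbard model and does not involve the hopping, there is a unique stationary state for every $F$. It is reached exponentially fast, and its Green's functions are functions of $\pi$.
\item The expansion in $F$ is asymptotic to the exact Green's functions and current. The error of the current after $N$ terms is at most $C^{N+1}N!\,|F|^N$, with $C$ independent of the temperature.
\item This estimate is sharp. In the Hubbard chain the $n$-th-order conductivity grows like $n!$, up to exponential factors and along a subsequence, for almost all admissible parameters.
\end{enumerate}
No approximation is made for the self-energy, either of the interaction or of the impurities. To our knowledge, none of the three results was previously available for an extended interacting system.

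Section~\ref{sec:model} defines the model. In \S\ref{sec:comm} we prove the commutator bound on which the rest depends. The three results are then derived in \S\ref{sec:state}, \S\ref{sec:exp} and \S\ref{sec:chain}, respectively, and \S\ref{sec:disc} relates them to other approaches.

\section{Lattice fermions coupled to reservoirs}
\label{sec:model}

\subsection{Model}

We set $\hbar$, the charge and the lattice constant equal to one. Orbitals are labeled by $\alpha=(x,\sigma)$ and $\beta=(y,\sigma')$, with $x,y\in\mathbb{Z}^d$ and $\sigma,\sigma'=1,\dots,n_c$. The field is $F=(E,B)$, where $B$ is an antisymmetric matrix, and $|F|=|E|+\|B\|$. In the gauge $A_j=-E_jt+\frac12\sum_ix_iB_{ij}$ the Hamiltonian is
\begin{equation}
H(t)=\sum_{\alpha\beta}h_{\alpha\beta}\,e^{i\varphi_{xy}(t)}c^\dagger_\alpha c_\beta+V,\qquad
\varphi_{xy}(t)=-tE\cdot(x-y)+\tfrac12\,y\cdot Bx .
\end{equation}
The Hermitian matrix $h$ contains the band Hamiltonian $\hat H_0$ and the impurity potential. It may be random, with a translation-invariant distribution. The interaction $V$ is translation invariant and conserves the particle number on each site.

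We denote the Majorana operators $c_\alpha+c_\alpha^\dagger$ and $i(c_\alpha^\dagger-c_\alpha)$ by $\gamma_a$, and the site of the index $a$ by $x_a$. For a set $M$ of indices, $\gamma_M$ is their ordered product, multiplied by $i$ if this is needed to make it Hermitian, and $r_M$ is the diameter of its set of sites. We take $V=\sum_{|M|=4}v_M\gamma_M$, any on-site quadratic remainder being absorbed into $h$. Up to a constant,
\begin{equation}
H(t)=\sum_{|M|=2,4}h_M(t)\gamma_M,\qquad |h_M(t)|\le\bar h_M .
\label{HM}
\end{equation}
Here $\bar h_M=|h_{\alpha\beta}|$ for a pair of indices belonging to $\alpha$ and $\beta$, and $\bar h_M=|v_M|$ for $|M|=4$. These bounds do not depend on $F$.

We make two assumptions. First, for some $\kappa>0$ and $D<\infty$, and for every impurity configuration,
\begin{equation}
\sup_a\sum_{M\ni a}\bar h_Me^{\kappa r_M}\le D .
\label{decay}
\end{equation}
Second, with $\Gamma$ the damping rate introduced below,
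\begin{equation}
\Delta\equiv\Gamma-6u>0,\qquad u\equiv\sup_a\sum_{M\ni a}|v_M| .
\label{small}
\end{equation}
For the Hubbard interaction $U\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$ one has $u=|U|/4$. Throughout, $C$ and $c$ denote positive constants that depend only on $d,n_c,\kappa,D,\Gamma$ and $\Delta$. For $z=(x,t)$ we write $|z|=|x|+|t|$.

\subsection{Reservoirs and Heisenberg operators}

A wide-band reservoir is described by its incoming field~\cite{GC}, which obeys $\{b_\alpha(t),b_\beta^\dagger(t')\}=\delta_{\alpha\beta}\delta(t-t')$. The reservoirs are in the number-conserving Gaussian state
\begin{equation}
\langle b^\dagger_\beta(t')b_\alpha(t)\rangle=\delta_{\alpha\beta}\int\frac{d\varepsilon}{2\pi}f(\varepsilon)e^{-i\varepsilon(t-t')},\qquad 0\le f\le1 .
\label{bath}
\end{equation}
The function $f$ is arbitrary, and may be the Fermi function at any $T\ge0$. In the present gauge, Eq.~(\ref{bath}) means that each reservoir follows the local electrostatic potential.

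For $H=0$ the operator of a damped orbital is
\begin{equation}
\chi_\alpha(t)=\sqrt{2\Gamma}\int_{-\infty}^tdt'\,e^{-\Gamma(t-t')}b_\alpha(t').
\end{equation}
The corresponding Majorana operators $\gamma_a(t)$ are norm continuous and satisfy
\begin{equation}
\{\gamma_a(t),\gamma_b(t')\}=2\delta_{ab}e^{-\Gamma|t-t'|}.
\label{car}
\end{equation}
We use these as the interaction picture, so that from now on $H(t)$ is built from $\gamma_a(t)$. We keep only the terms with all sites in $|x|\le L$, and switch them on at $t_0$. With $S(t,t_0)=\mathcal{T}\exp(-i\int_{t_0}^tH)$, the Heisenberg operators are $O^H(t)=S(t,t_0)^\dagger O(t)S(t,t_0)$. We write $\psi_\alpha=\chi_\alpha^H$.

For $t'<t$, the difference $\chi(t)-e^{-\Gamma(t-t')}\chi(t')$ contains only fields later than $t'$. It therefore commutes with $H(t')$. Differentiating $S(t',t_0)^\dagger\chi(t)S(t',t_0)$ in $t'$ and integrating back, we obtain
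\begin{equation}
\psi_\alpha(t)=\chi_\alpha(t)+i\int_{t_0}^tdt'\,e^{-\Gamma(t-t')}[H,\chi_\alpha]^H(t').
\label{langevin}
\end{equation}
This is the Langevin equation $\partial_t\psi=i[H^H,\psi]-\Gamma\psi+\sqrt{2\Gamma}\,b$ in integrated form. It corresponds to the usual reservoir self-energies $\Sigma^{R,A}=\mp i\Gamma$ and $\Sigma^<=2i\Gamma f$.

The $\chi_\alpha(t_0)$ are canonical and anticommute with all later $b$. They are thus the operators of the sample at the initial time. By an {\it initial state} we mean any state of these operators and the later $b$ whose restriction to the latter is the Gaussian state (\ref{bath}).

\section{Decay of nested commutators}
\label{sec:comm}

In this section $H(t)$ is any finite sum (\ref{HM}) with real, piecewise continuous coefficients. We measure space-time distances by the norm
\begin{equation}
\rho(x,t)=\nu|x|+\frac{\Delta}{2}|t|,\qquad \nu=\frac{\kappa}{6}\min\Bigl(1,\frac{\Delta}{324D}\Bigr).
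\label{nu}
\end{equation}
For finite sets $Z$ and $Y$ of space-time points, let $\ell(Z|Y)$ be the infimum of the $\rho$-lengths of networks of segments that join each point of $Z$ to some point of $Y$. Taking the union of two networks gives
\begin{equation}
\ell(Z\cup Z'|Y)\le\ell(Z|Y')+\ell(Y'\cup Z'|Y).
\label{tri}
\end{equation}

Let $t\ge t_1\ge\dots\ge t_k\ge t_0$ with $k\ge1$, and let $1\le|M_j|\le4$. Put $z=(x_a,t)$ and $z_j=(x_j,t_j)$, where $x_j$ is any site of $M_j$. We shall prove
\begin{equation}
\bigl\|[\gamma^H_{M_k}(t_k),\cdots[\gamma^H_{M_1}(t_1),\gamma^H_a(t)\}\cdots\}\bigr\|
\le\sqrt2\,e^{-\ell(z_1,\dots,z_k|z)}\prod_{j=1}^k324\,e^{3\nu r_{M_j}} .
\label{tree}
\end{equation}
The bracket $[\ ,\ \}$ is the anticommutator for two odd operators and the commutator otherwise.

Define $X_s$ for $s\le t$ as follows. Start from $X_t=\gamma_a(t)$, evolve backward by $-\partial_sX_s=i[H(s),X_s]$, and at each $s=t_j$ replace $X$ by $[\gamma_{M_j}(t_j),X\}$. Since $S$ is unitary and even, the left-hand side of Eq.~(\ref{tree}) is the norm of $X$ after the last replacement. Note that $X_s$ has definite parity and lies in the algebra $\mathcal{A}_s$ generated by the $\gamma_b(s')$ with $s'\ge s$.

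\subsection{Auxiliary fermions}

For each of the finitely many indices involved we introduce a fermion $\theta_a$ that anticommutes with all the reservoir fields. Let $P$ be the projection onto the $\theta$ vacuum, and let $\N=\sum_a\theta_a^\dagger\theta_a$. We define
\begin{equation}
\Theta_s(X)=e^{G_s}Xe^{-G_s},\qquad G_s=\frac1{\sqrt2}\sum_a\theta_a^\dagger\gamma_a(s),\qquad \Phi_s(X)=\Theta_s(X)P .
\end{equation}
The map $\Theta_s$ preserves products, and by Eq.~(\ref{car}) it acts on the generators of $\mathcal{A}_s$ as a shift:
\begin{equation}
\Theta_s(\gamma_b(s'))=\gamma_b(s')+\sqrt2\,e^{-\Gamma(s'-s)}\theta_b^\dagger .
\label{shift}
\end{equation}
Thus $\Phi_s(X)$ collects the fermionic derivatives of $X$ of all orders in a single operator. Equation~(\ref{shift}) has three consequences for $X\in\mathcal{A}_s$.

First, $P\Phi_s(X)=XP$, so that $\|X\|\le\|\Phi_s(X)\|$. Second,
\begin{equation}
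\Phi_{s''}(X)=e^{-\Gamma(s-s'')\N}\Phi_s(X)\qquad(s''\le s).
\label{scale}
\end{equation}
Third, both $\theta_a^\dagger$ and $\gamma_a(s)-\sqrt2\,\theta_a$ anticommute with the right-hand side of Eq.~(\ref{shift}). They therefore commute with $\Theta_s(X)$ for even $X$ and anticommute with it for odd $X$.

The third property converts right multiplication into left multiplication. Let $Q=\gamma_M(s)$, and let $Q[\cdot]$ denote the same monomial with each factor replaced as indicated. The indices in $M$ are distinct and $\theta_aP=0$, so
\[
Q[\gamma+\sqrt2\theta^\dagger]P=Q[\gamma+\sqrt2(\theta^\dagger-\theta)]P .
\]
The monomial on the right can be moved through $\Theta_s(X)$. Hence
\begin{equation}
\Phi_s([Q,X\})=L_M\Phi_s(X),\qquad L_M=Q[\gamma+\sqrt2\theta^\dagger]-Q[\gamma+\sqrt2(\theta^\dagger-\theta)] .
\label{LM}
\end{equation}
For even $Q$, the same argument gives $\Phi_s(X)Q=Q[\gamma-\sqrt2\theta]\Phi_s(X)$. Subtracting, we find
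\begin{equation}
\Phi_s([Q,X])=[Q,\Phi_s(X)]+K_M\Phi_s(X),
\label{KM}
\end{equation}
where $-K_M$ is the sum of those terms of $Q[\gamma+\sqrt2(\theta^\dagger-\theta)]$ that contain at least one $\theta^\dagger$ and at least one $\theta$. Each of $L_M$ and $K_M$ consists of at most $3^4=81$ terms of norm at most $4$.

\subsection{Equation of motion}

Put $\Phi=\Phi_s(X_s)$. To differentiate it, fix $s''<s$ and write $\Phi=e^{\Gamma(s-s'')\N}\Phi_{s''}(X_s)$. Between the times $t_j$, Eqs.~(\ref{scale}) and (\ref{KM}) then give
\begin{equation}
-\partial_s\Phi=-\Gamma\N\Phi+i[H(s),\Phi]+iK\Phi,\qquad K=\sum_Mh_M(s)K_M .
\label{eom}
\end{equation}
The commutator generates a unitary conjugation, and so does the Hermitian part of $K$ on the left. Only the anti-Hermitian part of $K$ can increase the norm.

Let $\N_M=\sum_{a\in M}\theta_a^\dagger\theta_a$. It is shown in Appendix~\ref{app:K} that $K_M$ is Hermitian for $|M|=2$, and that $|{\rm Im}(\phi,K_M\phi)|\le6(\phi,\N_M\phi)$ for $|M|=4$ and any vector $\phi$. Summing over $M$, we obtain
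\begin{equation}
{\rm Re}(\phi,iK\phi)\le6u\,(\phi,\N\phi).
\label{form}
\end{equation}
The hopping has dropped out of this inequality. This is the origin of condition (\ref{small}).

\subsection{Weighted estimate}

We now add a weight of the Combes-Thomas type~\cite{CT} in the Fock space of the $\theta$. Label the occupation basis by the set $Y$ of occupied indices. When $j<k$ replacements have been made, define the diagonal operator
\begin{equation}
W_s(Y)=\ell\bigl(z_{j+1},\dots,z_k\,\big|\,\{(x_a,s):a\in Y\}\bigr),
\end{equation}
with $e^{-W_s}=0$ on the vacuum. This is the cost of reaching the remaining points from the present positions of the auxiliary particles. After the last replacement we put $W=0$ on all states. Let $\Psi=e^{-W_s}\Phi$. Initially $\Phi=(\gamma_a+\sqrt2\theta_a^\dagger)P$, so that
\begin{equation}
\|\Psi\|=\sqrt2\,e^{-\ell(z_1,\dots,z_k|z)}\qquad(s=t).
\label{init}
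\end{equation}

{\it Between replacements, $\|\Psi\|$ does not increase as $s$ decreases.} By Eq.~(\ref{tri}), $W_s$ is Lipschitz in $s$, with $|\partial_sW_s|\le\Delta\N/2$. Each term of $K_M$ maps a configuration $Y$ to a single configuration $Y'$. The two agree outside $M$, and both meet $M$. In particular $K$ does not involve the vacuum. At most three new points have to be joined to an old one, so Eq.~(\ref{tri}) gives $|W_s(Y)-W_s(Y')|\le3\nu r_M$. Therefore
\[
|(\phi,(e^{-W}K_Me^{W}-K_M)\phi)|\le324\,(e^{3\nu r_M}-1)(\phi,\N_M\phi).
\]
By convexity, $e^{3\nu r}-1\le(3\nu/\kappa)e^{\kappa r}$. With Eqs.~(\ref{decay}) and (\ref{nu}), the sum of these errors, weighted by $\bar h_M$, is at most $(\Delta/2)(\phi,\N\phi)$.

Now let $\phi_s=\Psi S(t,s)^\dagger\phi_0$, with $\phi_0$ an arbitrary fixed vector. From Eq.~(\ref{eom}),
\[
-\partial_s\phi_s=\bigl(\partial_sW-\Gamma\N+iH+ie^{-W}Ke^{W}\bigr)\phi_s .
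\]
Combining the above bounds with Eq.~(\ref{form}), we find for almost every $s$
\begin{equation}
-\tfrac12\partial_s\|\phi_s\|^2\le\Bigl(\frac\Delta2-\Gamma+6u+\frac\Delta2\Bigr)(\phi_s,\N\phi_s)=0 .
\end{equation}

{\it The $j$-th replacement multiplies $\|\Psi\|$ by at most $324\,e^{3\nu r_{M_j}}$.} By Eq.~(\ref{LM}) it acts on $\Phi$ as $L_{M_j}$. Every term of $L_{M_j}$ contains some $\theta_a$ with $a\in M_j$. It thus acts only on configurations $Y$ that meet $M_j$, and yields $Y'\subset Y\cup M_j$. The point $z_j$ and the points of $Y'$ can be joined to $Y$ at a cost of at most $3\nu r_{M_j}$. Hence $W_{\rm before}(Y)\le W_{\rm after}(Y')+3\nu r_{M_j}$ by Eq.~(\ref{tri}). If $Y'$ is empty and $j<k$, the term has weight zero and can be dropped. Counting the terms of $L_{M_j}$ proves the claim.

After the last replacement $\|X\|\le\|\Phi\|=\|\Psi\|$. Together with Eq.~(\ref{init}), this proves Eq.~(\ref{tree}).

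\section{Stationary state}
\label{sec:state}

\subsection{Infinite-volume and long-time limit}

Let $H_{(0)}$ and $H_{(1)}$ be two truncations that both contain all terms with $|x|\le L$ and $t'\ge t_0$. The interpolation $H_{(q)}=(1-q)H_{(0)}+qH_{(1)}$ satisfies Eq.~(\ref{HM}), and
\[
\partial_q\gamma_a^H(t)=i\int^t dt'\,[(H_{(1)}-H_{(0)})^H(t'),\gamma_a^H(t)].
\]
Each term of the difference has either $t'<t_0$ or a site outside the box. In the latter case we choose that site as $x_1$ in Eq.~(\ref{tree}) with $k=1$. Summing with Eq.~(\ref{decay}), we see that the two Heisenberg operators differ in norm by at most
\begin{equation}
C\bigl(e^{-c(t-t_0)}+e^{-c(L-|x_a|)}\bigr).
\label{conv}
\end{equation}
Thus $\psi_\alpha(t)$ converges in norm as $L\to\infty$ and $t_0\to-\infty$, uniformly in $F$. The limit does not depend on the order of the limits or on the shape of the boxes. It obeys the canonical equal-time relations, and we again denote it by $\psi_\alpha(t)$. The stationary state is defined by the expectation values of these operators in the Gaussian state (\ref{bath}).

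\subsection{Independence of the initial state}

Let $X=\gamma_a^H(t)$ at finite $L$ and $t_0$, and let $\mathcal{E}_bX=\frac12(X-\gamma_b(t_0)X\gamma_b(t_0))$. On odd operators, $\mathcal{E}_b$ is a contraction that removes all terms containing $\gamma_b(t_0)$. Moreover $\|X-\mathcal{E}_bX\|=\frac12\|\{\gamma_b(t_0),X\}\|$. Equation~(\ref{tree}) with one odd insertion gives
\begin{equation}
\Bigl\|X-\prod_b\mathcal{E}_bX\Bigr\|\le\frac12\sum_b\|\{\gamma_b(t_0),X\}\|\le Ce^{-c(t-t_0)} .
\end{equation}
The operator $\prod_b\mathcal{E}_bX$ contains only reservoir fields later than $t_0$, and all initial states agree on products of such operators. Consequently, {\it every multi-time correlation function converges exponentially to its stationary value, uniformly in the initial state.} In this sense the stationary state is unique.

\subsection{Gauge invariance and Wigner representation}

We define $\hat G^<(1,2)=i\langle\psi^\dagger(2)\psi(1)\rangle$, and $\hat G^R(1,2)=-i\langle\{\psi(1),\psi^\dagger(2)\}\rangle$ for $t_1>t_2$ and zero otherwise. The advanced function is the adjoint of $\hat G^R$. From here on the brackets include the impurity average, and hats denote matrices in $\sigma$.

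A translation by $(x',t')$ changes the phases as
\[
\varphi_{x+x',y+x'}(t+t')=\varphi_{xy}(t)+\zeta(x)-\zeta(y),\qquad \zeta(x)=-t'E\cdot x+\tfrac12x'\cdot Bx .
\]
The substitution $b_x(t)\to e^{-i\zeta(x)}b_{x+x'}(t+t')$ preserves the anticommutators and the state (\ref{bath}). It maps $H(t)$ to the Hamiltonian at time $t+t'$ with translated impurities. Since the limit is independent of the truncation, it transforms $\psi$ in the same way as $b$. After the impurity average we therefore have
\begin{equation}
\hat G(1,2)=e^{i\varphi_{x_1x_2}((t_1+t_2)/2)}\,\hat G(x_1-x_2,t_1-t_2),
\label{cov}
\end{equation}
where $\hat G(x,t)\equiv\hat G(x,t/2;0,-t/2)$. The phase is the integral of $A$ along the straight line from $2$ to $1$. Hence
\begin{equation}
\hat G(\pi)=\sum_x\int dt\,e^{i\pi^0t-i\mib{\pi}\cdot x}\,\hat G(x,t)
\end{equation}
is the gauge-invariant Wigner function of Ref.~\citen{OSN}, and it has no dependence on the center-of-mass coordinates. In a convolution of two kernels of the form (\ref{cov}), the phases combine into the flux through a triangle. This gives the Moyal product $\star=\exp(\frac i2F^{\mu\nu}\overleftarrow\partial_{\pi^\mu}\overrightarrow\partial_{\pi^\nu})$ used there.

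\section{Expansion in the electromagnetic fields}
\label{sec:exp}

\subsection{Field operators}

Replace $F$ by $F+\xi F'$ with $|F'|=1$, and $V$ by $V+\eta V'$, where $V'$ is a quartic term that also obeys Eq.~(\ref{decay}). We claim that at $\xi=\eta=0$, for every $F$ and with $z=(x,t)$,
\begin{equation}
\frac1{n!\,p!}\bigl\|\partial_\xi^n\partial_\eta^p\psi_{x\sigma}(t)\bigr\|\le C^{n+p+1}(n+|z|)^n .
\label{gevrey}
\end{equation}

Consider first finite $L$ and $t_0$. By Dyson's expansion, the Taylor coefficient on the left is a sum of terms
\begin{equation}
i^k\int_{t\ge t_1\ge\dots\ge t_k\ge t_0}dt_1\cdots dt_k\,[R_k^H(t_k),\cdots[R_1^H(t_1),\psi_{x\sigma}(t)]\cdots].
\label{kubo}
\end{equation}
Exactly $p$ of the $R_j$ equal $V'$. The others are the coefficients of $\xi^{n_j}$ in $H$, with $n_j\ge1$ and $\sum_jn_j=n$. Thus $k\le n+p$, and there are at most $4^{n+p}$ terms.

The phase due to $F'$ on a bond $M$ at the point $z_j$ is at most $r_M|z_j|$. The coefficient of $\gamma_M$ in a field insertion $R_j$ is therefore bounded by
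\[
\bar h_M\frac{(r_M|z_j|)^{n_j}}{n_j!}\le\bar h_Me^{\kappa r_M/2}\Bigl(\frac{2|z_j|}{\kappa}\Bigr)^{n_j}.
\]
Write $\ell=\ell(z_1,\dots,z_k|z)$ and $c_1=\max(1/\nu,2/\Delta)$. Every $z_j$ is joined to $z$, so $|z_j|\le|z|+c_1\ell$.

We apply Eq.~(\ref{tree}) and split $e^{-\ell}=e^{-\ell/4}e^{-\ell/2}e^{-\ell/4}$. The first factor absorbs the growth of the vector potential:
\begin{equation}
e^{-\ell/4}\prod_j|z_j|^{n_j}\le e^{-\ell/4}(|z|+c_1\ell)^n\le(|z|+4c_1n)^n .
\end{equation}
The last step holds because the middle expression decreases for $\ell\ge4n$. Since $3\nu\le\kappa/2$, each insertion is left with a weight of at most $324\,\bar h_Me^{\kappa r_M}$, or its analogue for $V'$. With the second factor, the sums over the $M_j$ and the time integrals are bounded by $C^k$, as shown in Appendix~\ref{app:tree}. The third factor is not needed here. This proves Eq.~(\ref{gevrey}) uniformly in $L$ and $t_0$.

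The operators converge uniformly in $F$ and in small $\eta$, and their derivatives of each order are uniformly bounded. By the interpolation inequality between successive derivatives, all derivatives converge as well. The limit is therefore smooth and obeys Eq.~(\ref{gevrey}). By dominated convergence, its Taylor coefficients are given by Eq.~(\ref{kubo}) with $t_0=-\infty$ and $L=\infty$.

\subsection{Green's functions}

Let $\hat G_n$ be the term of degree $n$ in the Taylor series at $F=0$. Equation~(\ref{gevrey}) holds at every $F$, so Leibniz's rule and Taylor's formula give
\begin{equation}
\Bigl\|\hat G^<(x,t)-\sum_{n<N}\hat G_n^<(x,t)\Bigr\|\le C^{N+1}(N+|z|)^N|F|^N .
\label{lesser}
\end{equation}
The expansion of $\hat G^<(\pi)$ thus holds in the sense of tempered distributions. This is the appropriate sense at $T=0$, where the coefficients contain derivatives of a step function.

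For $\hat G^R$ we write the anticommutator as
\[
\{\psi(1),\psi^\dagger(2)\}=S(t_2,t_0)^\dagger\{S(t_1,t_2)^\dagger\chi(1)S(t_1,t_2),\chi^\dagger(2)\}S(t_2,t_0).
\]
Its expansion again has the form (\ref{kubo}), with one additional odd insertion at the fixed point $2$, placed according to its time. This insertion can only increase $\ell$, and it forces $\ell$ to be at least the $\rho$-distance between $1$ and $2$. The unused factor $e^{-\ell/4}$ then shows that the $n$-th Taylor coefficient of $\hat G^R(x,t)$, at any $F$, is bounded by $C^{n+1}(n+|z|)^ne^{-c|z|}$. Integrating over $z$, we obtain for all real $\pi$
\begin{equation}
\Bigl\|\hat G^{R,A}(\pi)-\sum_{n<N}\hat G_n^{R,A}(\pi)\Bigr\|\le C^{N+1}N!\,|F|^N .
\label{ret}
\end{equation}

These are the series considered in Ref.~\citen{OSN}. The exponential decay makes $\hat G_0^R(\pi)$ analytic for real $\mib{\pi}$ and ${\rm Im}\,\pi^0>-c$. Since $\pi^0\hat G_0^R\to1$ as $\pi^0\to i\infty$, it is invertible for almost every real $\pi$. Wherever it is invertible, the Keldysh-space equation
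\begin{equation}
(\pi^0-\hat H_0(\mib{\pi})-\underline{\hat\Sigma})\star\underline{\hat G}=1
\end{equation}
defines the exact self-energy as a series in $F$. The $\hat G_n$ then obey the order-by-order equations of Ref.~\citen{OSN} with this self-energy. For $V=0$ and no impurities, $\underline{\hat\Sigma}$ is just the reservoir self-energy.

\subsection{Electric current}

Because $\varphi_{x0}(0)=0$, the current per site is
\begin{equation}
J(F)=-i\sum_{x,\sigma,\sigma'}x\,\bigl\langle h_{x\sigma,0\sigma'}\,\psi^\dagger_{x\sigma}(0)\psi_{0\sigma'}(0)\bigr\rangle .
\end{equation}
We use Eq.~(\ref{gevrey}), the inequality $(n+|x|)^n\le(2/\kappa)^nn!\,e^{\kappa(n+|x|)/2}$ and Eq.~(\ref{decay}). The result is
\begin{equation}
\frac1{n!\,p!}\bigl|\partial_\xi^n\partial_\eta^pJ\bigr|\le C^{n+p+1}\,n! .
\label{Jder}
\end{equation}
The current is thus smooth in the field and real analytic in the interaction throughout the region (\ref{small}). Denoting its term of degree $n$ in $F$ by $J_n$, we arrive at
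\begin{equation}
|J_n|\le C^{n+1}n!\,|F|^n,\qquad \Bigl|J(F)-\sum_{n<N}J_n\Bigr|\le C^{N+1}N!\,|F|^N .
\label{main}
\end{equation}
For $C|F|\le1$, choose $N=\lfloor1/(C|F|)\rfloor$. Since $N!/N^N\le2^{1-N}$,
\begin{equation}
\Bigl|J(F)-\sum_{n<N}J_n\Bigr|\le4C\,2^{-1/(C|F|)} .
\label{opt}
\end{equation}
The constant does not depend on $f$, because Eq.~(\ref{gevrey}) is a bound on operator norms. The same estimates hold for the expansion about any nonzero field, for instance in powers of $E$ in a quantizing magnetic field.

\section{Large-order conductivities in the single-band model}
\label{sec:chain}

We now take the Hubbard chain with dispersion $-2\lambda\cos p$, no impurities, and reservoirs at chemical potential zero and any $T\ge0$. Let $\sigma_n(\lambda,U)$ be the coefficient of $E^n$ in $J$. We shall show that
\begin{equation}
0<\limsup_{n\to\infty}\Bigl(\frac{|\sigma_n(\lambda,U)|}{n!}\Bigr)^{1/n}<\infty
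\label{sharp}
\end{equation}
for almost every $(\lambda,U)\in\mathbb{R}\times(-2\Gamma/3,2\Gamma/3)$, and also for $U=0$ and almost every $\lambda$. The upper bound is Eq.~(\ref{main}). For the lower bound we pass to imaginary hopping, where no cancellations occur, and then return to real parameters.

\subsection{Non-interacting chain}

For $U=0$ this is the model solved by Han~\cite{Han}. In Appendix~\ref{app:chain} we derive its current in the form
\begin{equation}
J=\frac{8\lambda\Gamma}{4\Gamma^2+E^2}\int_0^\infty d\tau\,g(\tau)e^{-\Gamma\tau}\,{\sf J}_1(w)\Bigl(2\Gamma\sin\frac{E\tau}2+E\cos\frac{E\tau}2\Bigr).
\label{chainJ}
\end{equation}
Here ${\sf J}_1$ is the Bessel function, $w=(4\lambda/E)\sin(E\tau/2)$, and $g(\tau)=T/\sinh(\pi T\tau)$. The last function satisfies $e^{-\pi T\tau}\le\pi\tau g(\tau)\le1$. For real parameters, each $E$-derivative of the integrand is bounded by $e^{-\Gamma\tau}$ times a polynomial in $\tau$. Hence $\sigma_n$ is obtained by expanding under the integral.

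This expression for $\sigma_n(\lambda,0)$ is holomorphic in the strip $|{\rm Im}\,\lambda|<\Gamma/8$. To see this, choose $0<\delta\le\min(1,\Gamma)$ with $|\lambda|\delta^2\le\Gamma/8$. On the circle $|E|=\delta/(1+\tau)$ we have $|w-2\lambda\tau|\le2|\lambda|\tau\delta^2$, and so $|{\rm Im}\,w|\le\Gamma\tau/2$. Using $|{\sf J}_1(w)|\le\frac12|w|e^{|{\rm Im}\,w|}$ and Cauchy's estimate, we find
\begin{equation}
|\sigma_n(\lambda,0)|\le C'\int_0^\infty d\tau\,e^{-\Gamma\tau/2}\Bigl(\frac{1+\tau}\delta\Bigr)^n\le C''^{\,n+1}n! ,
\label{strip}
\end{equation}
locally uniformly in the strip.

Next put $\lambda=i\lambda_0$ with $\lambda_0=\Gamma/16$, and $E=iy$. The sine, cosine and Bessel function become $\sinh$, $\cosh$ and ${\sf I}_1$, and the denominator becomes $4\Gamma^2-y^2$. Apart from an overall factor $-i$, every Taylor coefficient in $y$ of every factor is non-negative. Any single contribution is therefore a lower bound.

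We keep the constant term of the prefactor, the term of degree $2m+1$ in ${\sf I}_1$, and the term $2\Gamma\sinh(y\tau/2)$. From each of the resulting $2m+2$ factors $\sinh(y\tau/2)$ we keep the cubic term $(y\tau)^3/48$. This contributes at order $y^{4m+5}$, and the $\tau$ integral gives
\begin{equation}
|\sigma_{4m+5}(i\lambda_0,0)|\ge\frac2\pi\Bigl[\frac{\lambda_0}{24(\Gamma+\pi T)^3}\Bigr]^{2m+2}\frac{(6m+5)!}{m!\,(m+1)!} .
\label{lower}
\end{equation}
The last ratio is at least $(4m+4)!$. Thus the upper limit in Eq.~(\ref{sharp}) is positive at $(\lambda,U)=(i\lambda_0,0)$.

\subsection{Real hopping and finite interaction}

We use a standard fact of potential theory~\cite{Ransford}. Let $u_n$ be subharmonic functions on a plane domain, locally uniformly bounded above. Then $\limsup_nu_n$ agrees, outside a polar set, with its upper semicontinuous regularization, which is subharmonic. If $\limsup_nu_n$ is finite at one point, it is consequently finite outside a polar set. A polar set meets the real line in a set of measure zero.

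Apply this to $u_n=n^{-1}\log(|\sigma_n(\lambda,0)|/n!)$ on the strip. The hypotheses hold by Eqs.~(\ref{strip}) and (\ref{lower}). This proves Eq.~(\ref{sharp}) for $U=0$ and almost every real $\lambda$.

Now fix such a $\lambda$. By Eq.~(\ref{Jder}), all the $\sigma_n(\lambda,U)$ extend holomorphically in $U$ to one connected neighborhood of $(-2\Gamma/3,2\Gamma/3)$. There they obey $|\sigma_n|\le C'^{\,n+1}n!$ locally uniformly. The upper limit of the corresponding $u_n$ is finite at $U=0$, and hence for almost every $U$ in the interval. Fubini's theorem completes the proof of Eq.~(\ref{sharp}).

For these parameters the expansion in $E$ has zero radius of convergence. The factor $n!$ in Eq.~(\ref{main}) cannot be replaced by $(n!)^s$ with any $s<1$.

\section{Discussion and conclusions}
\label{sec:disc}

We have shown that the field expansion of Ref.~\citen{OSN}, for lattice fermions with reservoirs, is the asymptotic series of a unique interacting stationary state. It diverges in general, but it determines the current to the accuracy given by Eq.~(\ref{opt}).

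In terms of the Kubo formalism, Eq.~(\ref{kubo}) is the usual non-linear response formula. The new input is Eq.~(\ref{tree}), which makes its time integrals and lattice sums absolutely convergent at all orders, with no spectral gap and no adiabatic switching. Since $6u<\Gamma$ is compatible with an arbitrarily wide band, the result covers good metals.

The proof uses several known ideas. Representing left and right multiplication by fermion operators is familiar from third quantization~\cite{Prosen} and from the superfermion treatment of wide-band reservoirs~\cite{SW}. Equation~(\ref{scale}) is a version of the intertwining relation between damping and fermionic derivatives~\cite{CM,Bertini}. The passage from tree decay to analyticity goes back to classical statistical mechanics~\cite{DIS}, and was used for fermionic responses in Ref.~\citen{BP}. The step added here is to keep the derivatives of all orders in one operator-valued vector $\Phi$. The hopping then acts unitarily, and a single weight $e^{-W}$ yields the tree decay uniformly in time.

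The results have definite limits. The reservoirs are essential, and our constants diverge as $\Gamma\to0$, so nothing is claimed for a closed system with elastic scattering alone. Phonons and the unscreened Coulomb interaction are not included. We do not claim that the number $6$ in Eq.~(\ref{small}) is optimal, and we have not decided whether the series is Borel summable. Strongly correlated systems with $U\gg\Gamma$ lie outside the present analysis. Dynamical mean-field calculations find hysteretic switching in that regime~\cite{Li}, whereas \S\ref{sec:state} and Eq.~(\ref{Jder}) exclude it at every field strength when $|U|<2\Gamma/3$.

\appendix
\section{Anti-Hermitian Part of $K_M$}
\label{app:K}

The operators $\gamma_a$ are Hermitian and the $\theta_a^\dagger-\theta_a$ are anti-Hermitian, and the factors of a monomial anticommute. Hence the part of $\gamma_M[\gamma+\sqrt2(\theta^\dagger-\theta)]$ of total degree $m$ in $\theta$ and $\theta^\dagger$ is multiplied by $(-1)^m$ under Hermitian conjugation. The same is true of its terms containing both $\theta$ and $\theta^\dagger$, because conjugation maps this set of terms into itself. Such terms have $m\ge2$.

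For $|M|=2$ only $m=2$ occurs, and $K_M$ is Hermitian. For $|M|=4$ the anti-Hermitian part is the term with $m=3$. It equals $2\sqrt2\sum_{b\in M}\pm\gamma_bT_b$, where
\[
T_b=\prod_{a\in M\setminus b}(\theta_a^\dagger-\theta_a)-\prod_{a\in M\setminus b}\theta_a^\dagger+\prod_{a\in M\setminus b}\theta_a .
\]
Up to a sign, $T_b$ reverses the three occupations if one or two of them are filled. It vanishes otherwise. Let $\phi_1$ and $\phi_2$ be the components of $\phi$ with $\N_{M\setminus b}=1$ and $2$. Then
\[
|(\phi,\gamma_bT_b\phi)|\le2\|\phi_1\|\|\phi_2\|\le\frac{\|\phi_1\|^2+2\|\phi_2\|^2}{\sqrt2}\le\frac{(\phi,\N_{M\setminus b}\phi)}{\sqrt2}.
\]
Since $\sum_b\N_{M\setminus b}=3\N_M$, we obtain $|{\rm Im}(\phi,K_M\phi)|\le6(\phi,\N_M\phi)$.

\section{Summation over the Insertions}
\label{app:tree}

Consider a network connecting $z,z_1,\dots,z_k$. Walking around it visits all these points and traverses each segment at most twice. There is therefore a tree with these points as its only vertices and with length at most $2\ell$. It follows that
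\[
e^{-\ell/2}\le\sum_{\rm trees}\ \prod_{(z',z'')\in{\rm tree}}e^{-\rho(z'-z'')/4}.
\]
Assign to each $M$ the site of its first index. By Eq.~(\ref{decay}), the weights of all $M$ assigned to one site add up to at most $2n_cD$, for either type of insertion. The remaining integrand is symmetric in the $z_j$, so the time ordering gives a factor $1/k!$.

We integrate each tree from its leaves toward $z$. Each vertex contributes at most $I=2n_cD\sum_x\int dt\,e^{-\rho(x,t)/4}<\infty$. There are $(k+1)^{k-1}$ trees, so the total is at most $(k+1)^{k-1}I^k/k!\le(eI)^k$.

\section{Derivation of Eq.~(\ref{chainJ})}
\label{app:chain}

For $U=0$, Eq.~(\ref{langevin}) is linear. For each spin and momentum its solution at $t_0\to-\infty$ is
\[
\psi_p(0)=\sqrt{2\Gamma}\int_0^\infty ds\,\exp\Bigl(-\Gamma s+2i\lambda\int_{-s}^0dt\cos(p+Et)\Bigr)b_p(-s).
\]
For the Fermi function at chemical potential zero,
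\[
\int\frac{d\varepsilon}{2\pi}f(\varepsilon)e^{i\varepsilon\tau}=\frac12\delta(\tau)-\frac i2g(\tau),
\]
where $g$ is taken as a principal value. Let $s$ and $\tau$ be the mean and the difference of the two integration variables in $\langle\psi_p^\dagger\psi_p\rangle$. The occupation is then
\[
n_p=\Gamma\int_{-\infty}^\infty d\tau\,\bigl(\delta(\tau)-ig(\tau)\bigr)\int_{|\tau|/2}^\infty ds\,e^{-2\Gamma s}e^{iw\cos(p-Es)} .
\]
Including spin, $J=4\lambda\int\frac{dp}{2\pi}\,n_p\sin p$. The two integrals needed are
\begin{eqnarray*}
\int_0^{2\pi}\frac{dp}{2\pi}\,\sin p\;e^{iw\cos(p-Es)}&=&i\,{\sf J}_1(w)\sin Es,\\
\int_{s_0}^\infty ds\,e^{-2\Gamma s}\sin Es&=&e^{-2\Gamma s_0}\,\frac{2\Gamma\sin Es_0+E\cos Es_0}{4\Gamma^2+E^2}.
\end{eqnarray*}
The $\delta$ function does not contribute, because $w=0$ at $\tau=0$. The rest of the integrand is even in $\tau$, and Eq.~(\ref{chainJ}) follows.

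\end{document}
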